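\documentclass[11pt,leqno]{article}
\usepackage{amsthm,amsfonts,amssymb,amsmath}

\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\KK}{\mathbb K}
\newcommand{\EE}{\mathbb E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\D}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\up}{\underline p}
\newcommand{\uz}{\underline z}
\newcommand{\uzeta}{\underline\zeta}
\newcommand{\uG}{\underline G}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Res}{\operatorname{Res}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{defi}[theo]{Definition}
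\newtheorem{ass}[theo]{Assumption}
\theoremstyle{definition}
\newtheorem{exams}[theo]{Examples}
\newtheorem{rems}[theo]{Remarks}
\numberwithin{equation}{section}

\title{The Uniform Lopatinski Condition for Generic Symmetric Hyperbolic Systems with Variable Coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the space dimensions in which Kreiss' theorem holds for generic symmetric hyperbolic systems with variable coefficients and noncharacteristic boundary. In dimension $d\le4$ there is an open dense set of real symmetric systems, of any size, for which every boundary condition satisfying the uniform Lopatinski condition has a smooth Kreiss symmetrizer and is strongly well posed in $L^2$. Multiple roots may be glancing, and several of them may lie over the same tangential frequency. In every dimension $d\ge5$ this is false: we construct an open set of systems and a constant boundary condition which satisfy the uniform Lopatinski condition and are not strongly well posed. For complex Hermitian systems the corresponding ranges are $d\le6$ and $d\ge7$.
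\end{abstract}

\tableofcontents

\section{Introduction}

Kreiss \cite{Kr} proved that a strictly hyperbolic boundary value problem satisfies maximal $L^2$ estimates when the uniform Lopatinski condition holds. His symmetrizers were extended to systems with block structure by Majda and Osher \cite{MO}, and hence to constant multiplicities \cite{Me1}. M\'etivier and Zumbrun \cite{MZ} went beyond block structure for symmetric systems. Their First Main Theorem gives the constant coefficient estimate when each root is geometrically regular, totally nonglancing, or nonglancing and linearly splitting. For variable coefficients one needs smooth symmetrizers. Their Second and Fourth Main Theorems deduce these from the Lopatinski condition when, over each tangential frequency, all roots are of the first two kinds, except possibly for one double root of the third kind.

Two later results delimit the problem. Gu\`es, M\'etivier, Williams and Zumbrun \cite{GMWZ} removed all structural hypotheses for symmetric systems with constant coefficients, and raised the same question for variable coefficients \cite[Section 3]{GMWZ}. M\'etivier \cite{Me2} proved well-posedness, with $L^2$ initial data, in a class much wider than constant multiplicity, and he showed by an example that the answer to that question is negative. It remains to know whether such examples are exceptional. The hypotheses of \cite{MZ} do not decide this, since they exclude configurations which persist under perturbation, such as a glancing conical point, or two conical points over one tangential frequency.

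We show that the answer depends on the space dimension $d$:
\begin{quote}
\emph{The uniform Lopatinski condition is equivalent to strong well-posedness for an open dense set of real symmetric systems of every size if and only if $d\le4$. For complex Hermitian systems this holds if and only if $d\le6$.}
\end{quote}
See Theorems \ref{main2} and \ref{main3}.

In Section 2 we attach an integer, the \emph{defect}, to each real eigenvalue of the boundary symbol, and we bound the sum of the defects for generic systems. In Section 3 we compute all limits of the negative spaces under a transversality hypothesis. In Section 4 we deduce that the Lopatinski condition gives a smooth symmetrizer when the sum of the defects is at most three; see Theorem \ref{main1}. This local result puts no bound on multiplicities or on the order of glancing. It contains the existence of Kreiss symmetrizers in the Second Main Theorem of \cite{MZ} and, for real coefficients, their Fourth Main Theorem. These correspond to total defect zero and one. In Section 5 we show that four conical points over one tangential frequency can amplify a wave through arbitrarily many reflections in a short time. This configuration is stable under perturbation precisely in the remaining dimensions.

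Several ideas come from elsewhere. Defect zero is the sign condition of Ran and Rodman \cite{RR} for uniqueness and stability of invariant maximal semidefinite subspaces. Our transversality is that of Arnold's theory of matrices depending on parameters \cite{Ar}. The symmetrizers are energy fluxes of derivatives of the solution, in the spirit of Blokhin's dissipative integrals \cite{BT}. The threshold between three and four is familiar from Doyle's structured singular value \cite{Do}, as is the destabilizing effect of time dependence \cite{Sh}, and we obtain it by the rank reduction argument of \cite{Ba,Pa}. Amplification by repeated reflection was used for domains with corners by Sarason and Smoller \cite{SS}.

\section{Multiple eigenvalues of the boundary symbol}

In this section we fix the notation and define the generic class.

\subsection{Basic definitions}

Consider the problem
\begin{equation}\label{bvp}
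Lu:=A_0\D_tu+\sum_{j=1}^{d-1}A_j\D_{y_j}u+A\D_xu=f\quad(x>0),\qquad Mu_{|x=0}=g .
\end{equation}
Let $\KK=\RR$ or $\CC$, and $\beta=\dim_\RR\KK$. We denote by $\cL_\KK(d,N)$ the set of systems whose coefficients are self-adjoint $N\times N$ matrices over $\KK$, smooth and bounded with all derivatives, and $2\pi$-periodic in $(t,y)$, with $A_0\ge c>0$ and with $A$ invertible on $x=0$. It carries the topology of uniform convergence of all derivatives. Periodicity serves only to make the set of boundary parameters compact. Let $(N_+,N_-)$ be the signature of $A$ on $x=0$. The matrix $M(t,y)$ is smooth, periodic, of size $N_+\times N$ and of rank $N_+$. It may be complex.

The problem is \emph{strongly well posed} if, for $\gamma\ge\gamma_0$ and $f,g\in e^{\gamma t}L^2$, it has a unique solution $u\in e^{\gamma t}L^2$, which vanishes for $t<T$ when the data do, and satisfies the maximal estimate
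\begin{equation}\label{max}
\gamma\|e^{-\gamma t}u\|^2+\|e^{-\gamma t}u_{|x=0}\|^2\le C\big(\gamma^{-1}\|e^{-\gamma t}f\|^2+\|e^{-\gamma t}g\|^2\big).
\end{equation}

For the symbolic analysis the matrices depend smoothly on a parameter $p$. In \eqref{bvp}, $p=(t,y)$ and $x=0$. For $\zeta=(\tau,\eta,\gamma)\ne0$ with $\gamma\ge0$, put
\[
G(p,\zeta)=A^{-1}\Big((\tau-i\gamma)A_0+\sum\eta_jA_j\Big),\qquad [u,v]=\langle Au,v\rangle .
\]
Unless stated otherwise, positivity and orthogonality of vectors and subspaces refer to the form $[\cdot,\cdot]$. For $\gamma>0$, $G$ has no real eigenvalue. We denote by $\EE_\pm(p,\zeta)$ its spectral subspace for $\{\pm\im\mu>0\}$, and we follow \cite{MZ} in calling $\EE_-$ the negative space of $G$. Solutions of $u'+iGu=0$ satisfy $[u,u]'=-2\gamma\langle A_0u,u\rangle$. Hence the form is positive definite on $\EE_-$ and negative definite on $\EE_+$.

The \emph{uniform Lopatinski condition} is
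\begin{equation}\label{lop}
|w|\le C|Mw|\qquad\text{for }w\in\EE_-(p,\zeta),\ \gamma>0 .
\end{equation}
A \emph{smooth symmetrizer} is a self-adjoint matrix $\Sigma(p,\zeta)$, smooth up to $\gamma=0$, with $\im(\Sigma G)\ge c\gamma$ for some $c>0$. It is a \emph{Kreiss symmetrizer} if it is also positive definite on $\ker M$.

\subsection{The defect}

When $\gamma=0$ we write $z=(p,\tau,\eta)$. Then $G(z)$ is self-adjoint for $[\cdot,\cdot]$. Let $\mu$ be a real eigenvalue and $V_\mu$ its generalized eigenspace. We use the canonical form of such operators, which is valid over $\RR$ and over $\CC$ \cite[Chapters 5 and 6]{GLR}: $V_\mu$ is an orthogonal sum of Jordan blocks
\begin{equation}\label{can}
\CC[X]/(X^{\nu_j}),\qquad (G-\mu)f=Xf,\qquad [f,g]=\sigma_j\Res_0\frac{fg^*}{X^{\nu_j}} .
\end{equation}
Here $\sigma_j=\pm1$, and $g^*$ is $g$ with conjugated coefficients. The list $(\nu_j,\sigma_j)$ is unique up to order.

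\begin{defi}
The defect $r(\mu)$ is the largest value of $\min(\nu_i,\nu_j)$ over all pairs of blocks with $\nu_i\equiv\nu_j\pmod 2$ and $\sigma_i=-\sigma_j$. It is zero if there is no such pair.
\end{defi}

\subsection{Transversality}

Let $\Lambda$ be a set of real eigenvalues of $G(\uz)$. Each $V_\mu$, $\mu\in\Lambda$, continues to a smooth spectral subspace for $z$ near $\uz$. Choose a smooth basis of it over $\KK$ which is the basis of monomials in \eqref{can} at $\uz$, and in which the form has a constant matrix $J_\mu$. This is possible because a self-adjoint matrix $J'$ near $J_\mu$ is brought to $J_\mu$ by the change of basis $(J_\mu^{-1}J')^{-1/2}$. The block $G_\mu(z)$ of $G(z)$ belongs to the real vector space $\cS_\mu$ of $J_\mu$-self-adjoint matrices over $\KK$. For $J_\mu$-unitary matrices $U_\mu$ over $\KK$ and $s_\mu\in\RR$, put
\begin{equation}\label{Phi}
\Phi(z,U,s)=\big(U_\mu^{-1}G_\mu(z)U_\mu-s_\mu\big)_{\mu\in\Lambda}\in\prod_{\mu\in\Lambda}\cS_\mu .
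\end{equation}

\begin{defi}
The symbol is transversal at $(\uz,\Lambda)$ if $\Phi$ is a submersion at $z=\uz$, $U_\mu=\Id$, $s_\mu=\mu$. A system $L\in\cL_\KK(d,N)$ is transversal if this holds at every $\uz$, with $\Lambda$ the set of all real eigenvalues of $G(\uz)$.
\end{defi}

Equivalently, $z\mapsto(G_\mu(z))$ is transversal at $\uz$ to the orbit of its value under conjugations and real shifts. The condition does not depend on the bases, and it passes to subsets of $\Lambda$.

\begin{exams}
{\bf a)} At a totally nonglancing root in the sense of \cite{MZ}, all $\nu_j$ equal $1$ and all signs agree. Thus $r=0$.

{\bf b)} A double nonglancing root with one incoming and one outgoing mode has $r=1$. If $\KK=\RR$ and it splits linearly in codimension two, the symbol of its tangent system maps onto the symmetric $2\times2$ matrices. Hence $G$ is transversal at $(\uz,\{\mu\})$.

{\bf c)} Blocks of sizes $(2,1)$ describe a glancing double root, and $r=0$ for all signs. Blocks of sizes $(2,2)$ with opposite signs have $r=2$.
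\end{exams}

\begin{prop}\label{generic}
The transversal systems are open and dense in $\cL_\KK(d,N)$. For such a system and for every $z$,
\begin{equation}\label{count}
\sum_{\mu\in\RR}r(\mu)\le\min\Big\{\frac{2d-1}{1+\beta},\,N_+,\,N_-\Big\}.
\end{equation}
\end{prop}

\begin{proof}
{\bf a)} Put $B=AG$. The map sending a pair $(A,B)$ of self-adjoint matrices to its blocks $(G_\mu)$ is a submersion, since with $A$ fixed each block can be varied arbitrarily.

Suppose that $L$ is transversal at $\uz$. Then $\Phi$ remains a submersion for $z'$ near $\uz$ and $L'$ close to $L$ in $C^1$. Each real eigenvalue for $L'$ at $z'$ belongs to one of the blocks $G_\mu$. Compose $\Phi$ with the submersion which extracts the blocks of these eigenvalues. Conjugations and shifts of the larger blocks induce conjugations and shifts of the smaller ones, so $L'$ is transversal at $z'$. Openness follows by homogeneity and compactness.

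{\bf b)} Add small constant self-adjoint matrices to the coefficients of $L$. Since $(\tau,\eta)\ne0$, the pair $(A,B)$ is a submersive function of these constants. Countably many block maps suffice to test transversality at all pairs: separate the eigenvalues by discs with rational real centers and rational radii, and use countably many local bases. For each block map, the tuples of blocks each having a single real eigenvalue form finitely many orbits, by \eqref{can}. The parametric transversality theorem shows that almost every such perturbation is transversal.

{\bf c)} The pairing $\re\tr(YZ)$ is nondegenerate on $\cS_\mu$. Every traceless $Y\in\cS_\mu$ commuting with $G_\mu(\uz)$ annihilates the tangent space to the orbit. Suppose that $r=r(\mu)\ge1$ is attained by the blocks $i,j$. The real polynomials in $X$ on either block commute with $G_\mu(\uz)$ and are self-adjoint. So is the sum of a $\KK[X]$-linear map from the first block to the second and its adjoint. The orbit therefore has codimension at least
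\[
\nu_i+\nu_j+\beta r-1\ge(1+\beta)r .
\]
The point $z$ has $2d$ coordinates, and positive dilations of $(\tau,\eta)$ preserve the orbits. Transversality gives the first bound in \eqref{count}. Finally, the blocks $i,j$ span a space on which both indices of the form equal $(\nu_i+\nu_j)/2\ge r$. This gives the other two bounds.
\end{proof}

\section{Limits of the negative spaces}

Fix $(\up,\uzeta)$ and put $\uG=G(\up,\uzeta)$. Let $\hat\EE_-$ be the closed cone of all limits of vectors in $\EE_-(p,\zeta)$ as $(p,\zeta)\to(\up,\uzeta)$ with $\gamma>0$. The Lopatinski condition near this point implies that $\hat\EE_-\cap\ker M=\{0\}$. The object of this section is to compute $\hat\EE_-$.

\subsection{Regular blocks}

A real eigenvalue $\mu$ is \emph{geometrically regular} \cite{MZ} if, near $\xi=-\mu$, the characteristic roots through $\underline\tau$ and a basis of associated eigenvectors can be chosen smooth in $p$ and analytic in $(\eta,\xi)$. Split $\CC^N=\EE_0\oplus\EE_1$ into smooth spectral subspaces, where $\EE_0$ corresponds to all nonreal eigenvalues of $\uG$ and to some, possibly none, of its geometrically regular eigenvalues. We quote Kreiss' construction in the following form \cite[Sections 3.2 and 5.1]{MZ}.

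\begin{prop}\label{kreiss}
The spaces $\EE_-\cap\EE_0$ have a limit $\underline\EE_{0,-}$ at $(\up,\uzeta)$. There is a projector $\pi_-$ of $\EE_0(\up,\uzeta)$ onto this limit such that, with $\pi_+=\Id-\pi_-$, the block $G_{|\EE_0}$ has for each $\kappa$ a local smooth symmetrizer satisfying
$\Sigma_0^\kappa(\up,\uzeta)\ge\kappa\pi_+^*\pi_+-\pi_-^*\pi_-$.
\end{prop}

Let $\Lambda_1\subset\RR$ be the spectrum of $\uG$ on $\EE_1$, and let $\Lambda=\{\mu\in\Lambda_1:r(\mu)>0\}$. Both sets are empty if $\underline\gamma>0$.

\begin{ass}\label{trans}
Either $\Lambda$ is empty, or the symbol is transversal at $(\uz,\Lambda)$.
\end{ass}

\subsection{Admissible vectors}

On $V_\mu$ consider the Hermitian forms $m_{\mu,k}(w)=[(\uG-\mu)^kw,w]$.

\begin{defi}
A finite family $(w^\alpha)$ in $V_\mu$ is admissible if
\[
\sum_\alpha m_{\mu,0}(w^\alpha)\ge0,\qquad\sum_\alpha m_{\mu,k}(w^\alpha)=0\quad(k\ge1).
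\]
We denote by $\cA_\mu$ the set of vectors which by themselves form an admissible family.
\end{defi}

\begin{lem}\label{adm}
i) If $\sum_\alpha[q(\uG)w^\alpha,q(\uG)w^\alpha]\ge0$ for all complex polynomials $q$, then $(w^\alpha)$ is admissible.

ii) On the span of an admissible family, $m_{\mu,k}$ vanishes identically for $k\ge\max(r(\mu),1)$.

iii) If $r(\mu)=0$, then $\cA_\mu$ is a nonnegative linear subspace which contains every admissible family.
\end{lem}

\begin{proof}
Put $m_k=\sum_\alpha m_{\mu,k}(w^\alpha)$. In i) the Hankel matrix $(m_{i+j})$ is nonnegative. Thus $m_0\ge0$ and $m_k^2\le m_0m_{2k}$. Since $m_k=0$ for large $k$, descending induction gives $m_k=0$ for $k\ge1$.

Now let $(w^\alpha)$ be admissible, with components $f_j^\alpha$ in \eqref{can}. Let $n_j\ge0$ be the order of the pole of $\sigma_jX^{-\nu_j}\sum_\alpha f_j^\alpha f_j^{\alpha*}$. If $n_j>0$, then $n_j\le\nu_j$, $n_j\equiv\nu_j\pmod2$, and the leading coefficient has sign $\sigma_j$. Suppose that $n=\max n_j>r(\mu)$. By the definition of the defect, all blocks with $n_j=n$ have the same sign. Hence $m_{n-1}$ is nonzero and has that sign. Admissibility forces $n=1$, $r(\mu)=0$, and a positive sign.

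Thus $n_j\le r(\mu)$ for all $j$ if $r(\mu)\ge1$. If $r(\mu)=0$, then $n_j\le1$, and $n_j=0$ when $\sigma_j=-1$. These conditions say that the $f_j^\alpha$ are divisible by certain powers of $X$, so they pass to the span. This proves ii). When $r(\mu)=0$, every vector satisfying them is admissible, and iii) follows.
\end{proof}

\subsection{Real perturbations}

Consider triples $(J,H,w)$, where $J$ is real, symmetric and invertible, $H$ is real and $J$-self-adjoint, and $w$ is a complex vector. The form $[\cdot,\cdot]$ is now that of $J$. Call a triple \emph{elementary} if $\ker H^2=\ker H$ and $w=w'+v$, where $w'$ belongs to the spectral subspace of $H$ for the open lower half plane, $v\in\ker H$, and $[v,v]\ge0$.

\begin{lem}\label{elem}
If $H$ is nilpotent and $w$ is admissible, then $(J,H,w)$ is a limit of elementary triples with the same $J$.
\end{lem}

\begin{proof}
We may let $J$ vary, since it can be restored by real changes of basis tending to the identity. The case $H=0$ is trivial.

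{\bf a)} Suppose first that $H^\nu=0$ and $H^{\nu-1}w\ne0$, with $\nu\ge2$. Introduce the symmetric bilinear form $(u,v)=[u,\bar v]$. In the notation \eqref{can},
\[
b:=(H^{\nu-1}w,w)=\sum_{\nu_j=\nu}\sigma_jf_j(0)^2 .
\]
Multiplying one $f_j$ by a number of modulus one preserves admissibility. After an arbitrarily small change of $w$ we may therefore assume that $b\ne0$.

Choose $c\in\CC$ with $[w,w]+2\re(\bar cb)=0$, and put $f=w+cH^{\nu-1}\bar w$. Then $[H^kf,f]=0$ for all $k\ge0$, and $(H^{\nu-1}f,f)=b$. Hence, on the space $F=\operatorname{span}\{H^kf\}$ of dimension $\nu$, the Hermitian form vanishes and the bilinear form is nondegenerate. It follows that $Y=F\oplus\bar F$ is a nondegenerate invariant subspace, stable under conjugation.

On the space of operators on $F$ which are symmetric for the bilinear form, the pairing $\tr(TT')$ is nondegenerate. The operators $H^k_{|F}$, $0\le k<\nu$, are independent elements of this space. So $T\mapsto(\tr T^k)_{1\le k\le\nu}$ is a submersion at $H_{|F}$. Consequently there are symmetric operators $T_\eps\to H_{|F}$ with characteristic polynomial $X(X+i\eps)^{\nu-1}$, $\eps>0$. Set
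\[
H_\eps=T_\eps\oplus\bar T_\eps\oplus(H+\eps)_{|Y^\perp}.
\]
This operator is real and $J$-self-adjoint, and $0$ is a semisimple eigenvalue.

The vector $e_\eps=(T_\eps+i\eps)^{\nu-1}f$ lies in $\ker T_\eps$ and tends to $H^{\nu-1}w$. Define $c_\eps\to c$ by $\bar c_\eps(f,e_\eps)=\bar cb$, and put $w_\eps=f-c_\eps\bar e_\eps$. Then $w_\eps\to w$, $[w_\eps,w_\eps]=[w,w]\ge0$, and $w_\eps$ has components only for the eigenvalues $-i\eps$ and $0$. The first component is neutral and orthogonal to the second. Thus $(J,H_\eps,w_\eps)$ is elementary.

{\bf b)} In general write $f_j=X^{k_j}g_j$, with $\deg f_j<\nu_j$ and $k_j\le\nu_j/2$ as large as possible. Put $\nu_j'=\nu_j-2k_j$, so that $g_j(0)\ne0$ if $\nu_j'\ge2$. On the polynomials of degree less than $\nu_j$, replace \eqref{can} by multiplication by $X$ modulo
\[
P_j=X^{\nu_j'}(X^2+\eps^2)^{k_j},
\]
with the form $\sigma_j\sum\Res(fg^*/P_j)$. Replace $f_j$ by $(X-i\eps)^{k_j}g_j$. This defines triples converging to $(J,H,w)$.

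The new vector has no component for the eigenvalue $i\eps$. Its component for the eigenvalue $0$ is admissible, because the rational functions $f_jf_j^*/P_j=g_jg_j^*/X^{\nu_j'}$ have not changed. If all $\nu_j'\le1$, the triple is elementary. Otherwise a) applies on the generalized kernel, with $\nu=\max\nu_j'$.
\end{proof}

\subsection{The limit cone}

\begin{prop}\label{cone}
Under Assumption \ref{trans},
$\hat\EE_-=\underline\EE_{0,-}+\sum_{\mu\in\Lambda_1}\cA_\mu$.
\end{prop}

\begin{proof}
{\bf a)} Let $\mu\in\Lambda_1$. Along any sequence on which the spaces $\EE_\mp\cap V_\mu$ converge, their limits are invariant under $\uG$, and are respectively nonnegative and nonpositive. Their dimensions add up to $\dim V_\mu$, so the first is maximal nonnegative. By Lemma \ref{adm} i) it is contained in $\cA_\mu$. This proves one inclusion. If $r(\mu)=0$, Lemma \ref{adm} iii) and maximality show that $\EE_-\cap V_\mu$ converges to $\cA_\mu$. It remains to approximate given vectors $w_\mu\in\cA_\mu$, $\mu\in\Lambda$, at a common point $(p,\zeta)$.

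{\bf b)} The matrices in \eqref{can} are real. By Lemma \ref{elem}, choose elementary triples $(J_\mu,H_\mu,w_\mu'+v_\mu)$ as close as we wish to $(J_\mu,G_\mu(\uz)-\mu,w_\mu)$. Fix a smooth local right inverse of $\Phi$. Given real symmetric matrices $C_\mu$, it lifts the line $(H_\mu+\gamma J_\mu^{-1}C_\mu)$ to a curve $(z(\gamma),U(\gamma),s(\gamma))$. The initial point of this curve is close to the base point and does not depend on the $C_\mu$.

Change the bases by $U_\mu(\gamma)$. By first order perturbation theory, the block of $G(z(\gamma))-i\gamma A^{-1}A_0$ is
\[
s_\mu(\gamma)+H_\mu+\gamma J_\mu^{-1}(C_\mu-iS_\mu)+O(\gamma^2).
\]
Here $S_\mu>0$ is the Gram matrix of $A_0$ at the initial point, and it is independent of the $C_\mu$. The real shift does not affect the negative space. Denote by $J,C,S$ the restrictions of the forms $J_\mu,C_\mu,S_\mu$ to $\ker H_\mu$, on which $J$ is nondegenerate. The part of the block issuing from this kernel is, up to the shift, $\gamma J^{-1}(C-iS)+O(\gamma^2)$. The matrix $J^{-1}(C-iS)$ has no real eigenvalue. Therefore $w_\mu'+v$ is a limit of vectors of the negative space as $\gamma\downarrow0$, whenever $v$ is an eigenvector of this matrix with eigenvalue in the lower half plane.

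{\bf c)} If $v_\mu=0$ there is nothing more to do. Otherwise, approximate it by $v\in\ker H_\mu$ with $[v,v]>0$ and, if $\dim\ker H_\mu\ge2$, with $\re v$ and $\im v$ independent. Put
\[
\omega=\frac{\langle Sv,v\rangle}{[v,v]}>0,\qquad f=i(S-\omega J)v .
\]
Then $\langle f,v\rangle=0$. In dimension one this gives $f=0$, and we take $C=0$. In higher dimension it gives $\re f\cdot\im v=\im f\cdot\re v$, which is the condition for the existence of a real symmetric $C$ with $Cv=f$. In both cases $J^{-1}(C-iS)v=-i\omega v$. The matrices $C_\mu$ can be chosen independently, and the proof is complete.
\end{proof}

\section{Smooth Kreiss symmetrizers}

\subsection{The local construction}

We keep the notation of Section 3. In the next statement $M$ may also depend smoothly on $\zeta$, as it does in shock problems.

\begin{theo}[First Main Theorem]\label{main1}
Suppose that Assumption \ref{trans} holds and that $\sum_{\mu\in\Lambda}r(\mu)\le3$. If $M$ satisfies the uniform Lopatinski condition near $(\up,\uzeta)$, then there is a smooth Kreiss symmetrizer near that point.
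\end{theo}

\begin{proof}
Let $\Pi_0,\Pi_1$ be the spectral projectors onto $\EE_0,\EE_1$. As in \cite[Section 6]{MZ}, we reduce the boundary condition to $\EE_1$. At the base point put
\[
\cN'=\ker M\cap(\underline\EE_{0,-}\oplus\EE_1),\qquad\cN=\Pi_1\cN' .
\]
By \eqref{lop} and Proposition \ref{cone}, $\Pi_1$ is injective on $\cN'$, and
\begin{equation}\label{empty}
\cN\cap\sum_{\mu\in\Lambda_1}\cA_\mu=\{0\}.
\end{equation}

{\bf a)} We claim that there are complex polynomials $q_i$ such that the form
\begin{equation}\label{sos}
w\longmapsto\sum_i[q_i(\uG)w,q_i(\uG)w]
\end{equation}
is negative definite on $\cN$. These forms make up a convex cone. If the claim fails, separate this cone from the open cone of negative definite forms on $\cN$. The separating functional is represented by a nonzero nonnegative matrix $W_0=\sum w^\alpha w^{\alpha*}$, with $w^\alpha\in\cN$, and
\[
\sum_\alpha[q(\uG)w^\alpha,q(\uG)w^\alpha]\ge0\qquad\text{for all }q .
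\]
The spectral projectors are polynomials in $\uG$. By Lemma \ref{adm} i), the components $(w_\mu^\alpha)$ form an admissible family for each $\mu\in\Lambda_1$. If $\Lambda$ is empty, Lemma \ref{adm} iii) already contradicts \eqref{empty}.

Otherwise consider the forms $w\mapsto m_{\mu,k}(w_\mu)$ with $\mu\in\Lambda$ and $0\le k<r(\mu)$. There are at most three of them. Regard them as linear functions of $W=ww^*$, and single out one with $k=0$. Consider the nonnegative matrices $W$ with range in $\operatorname{span}(w^\alpha)$ for which the trace and the remaining forms take the same values as at $W_0$. This set is compact and convex, and is defined by at most three real affine equations. The distinguished form attains its maximum on it at an extreme point $W$.

If $W$ had rank at least two, the Hermitian matrices on its range would have real dimension at least four. We could then move $W$ in two opposite directions within the set. Hence $W=ww^*$ with $0\ne w\in\operatorname{span}(w^\alpha)$. By construction and by Lemma \ref{adm} ii), iii), each $w_\mu$ is admissible. This contradicts \eqref{empty} and proves the claim.

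{\bf b)} We may include a small nonzero constant among the $q_i$. Near the base point define
\[
\Sigma_1=-\sum_i\Pi_1^*q_i(G)^*Aq_i(G)\Pi_1 .
\]
Since $G$ commutes with $q_i(G)\Pi_1$ and $\im(AG)=-\gamma A_0$,
\begin{equation}\label{ident}
\im(\Sigma_1G)=\gamma\sum_i\Pi_1^*q_i(G)^*A_0q_i(G)\Pi_1\ge c\gamma\,\Pi_1^*\Pi_1 .
\end{equation}
Thus $\Sigma=\Sigma_1+\delta\Pi_0^*\Sigma_0^\kappa\Pi_0$ is a smooth symmetrizer for all $\delta,\kappa>0$. At the base point,
\[
\langle\Sigma w,w\rangle\ge\langle\Sigma_1w,w\rangle-\delta|\pi_-\Pi_0w|^2+\delta\kappa|\pi_+\Pi_0w|^2 .
\]
For small $\delta$, the sum of the first two terms is positive definite on $\cN'=\ker M\cap\ker\pi_+\Pi_0$. For large $\kappa$, the right side is then positive definite on $\ker M$. This persists near the base point.
\end{proof}

\subsection{Maximal estimates for generic systems}

\begin{theo}[Second Main Theorem]\label{main2}
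Let $N$ be arbitrary. Suppose that $d\le4$ if $\KK=\RR$, or that $d\le6$ if $\KK=\CC$. For every $L$ in the open dense set of transversal systems in $\cL_\KK(d,N)$, and for every $M$, the following are equivalent:

i) the uniform Lopatinski condition holds;

ii) there is a smooth Kreiss symmetrizer;

iii) the problem \eqref{bvp} is strongly well posed.

\noindent The same is true in every dimension for transversal systems with $\min(N_+,N_-)\le3$.
\end{theo}

\begin{proof}
It is classical that ii) and iii) each imply i); see \cite{Kr,CP,Me2}. Assume i). By \eqref{count}, the sum of the defects is at most three. Apply Theorem \ref{main1} at each point, with only the nonreal eigenvalues in $\EE_0$. For these, the Lyapunov symmetrizers satisfy $\im(\Sigma_0^\kappa G_{|\EE_0})>0$, which is an open condition. The identity \eqref{ident} uses only the symmetry of the coefficients. So each local symmetrizer extends to small $x\ge0$. A partition of unity gives a Kreiss symmetrizer, homogeneous of degree zero in $\zeta$, in a strip $0\le x\le\delta$. In particular ii) holds.

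The adjoint problem, with time reversed, has principal part $A_0\D_t-\sum A_j\D_{y_j}-A\D_x$. Up to the signs of $t$ and $\tau$, its boundary symbol is the adjoint of $G$ for $[\cdot,\cdot]$. This system is therefore transversal. Its negative space and its boundary kernel are the orthogonal complements of $\EE_-$ and $\ker M$. Hence it satisfies i), and it too has a smooth Kreiss symmetrizer in a strip.

The rest is the standard argument of \cite{Kr} and \cite[Chapter 7]{CP}. The symmetrizers and G\aa rding's inequalities give \eqref{max} near the boundary for both problems, and the symmetry of $L$ gives it away from the boundary. Existence, uniqueness and causality follow by duality and tangential regularization.
\end{proof}

\section{Instability in higher dimensions}

We now show that the bounds on the dimension are optimal, for the maximal estimate itself.

\begin{theo}[Third Main Theorem]\label{main3}
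Suppose that $d\ge5$ if $\KK=\RR$, or that $d\ge7$ if $\KK=\CC$. There are a nonempty open set $\cU\subset\cL_\KK(d,12d)$ and a constant real matrix $M$ such that, for every $L\in\cU$, the problem \eqref{bvp} satisfies the uniform Lopatinski condition and is not strongly well posed.
\end{theo}

\subsection{Equations}

The unknowns are $u_k=(u_k^+,u_k^-)\in\CC^2$ and $v_{j,k}\in\CC^2$, for $1\le k\le6$ and $1\le j\le d-1$. Put
\[
\zeta'=(\tau,\eta_2,\dots,\eta_{d-1}),\qquad J=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad J'=\begin{pmatrix}0&1\\1&0\end{pmatrix}.
\]
For an integer $m$, let $\tilde t=m^{-1}\sin mt$ and $\tilde x=m^{-1}\sin mx$. Let $L_m$ be the system with symbol
\[
(\xi J+B_k)u_k+\tfrac12\sum_j\zeta_j'v_{j,k},\qquad(\xi+\tau)v_{j,k}+\tfrac12\zeta_j'u_k ,
\]
where $B_5=B_6=\tau-\eta_1J'$, $B_k=k\eta_1J+a_k+b_kJ'$ for $k\le4$, and
\begin{equation}\label{ab}
\begin{gathered}
a_1=\tau+\tilde t\eta_1,\qquad a_2=\tau-\tilde t\eta_1,\qquad b_1=b_2=\tilde x\eta_1,\\
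a_3=a_4=\tau,\qquad b_3=b_4=\tilde t\eta_1 .
\end{gathered}
\end{equation}
This system is real symmetric with $A_0\ge1/2$. As $m\to\infty$, its coefficients converge uniformly to those of a constant system $L_\infty$.

Let $\uzeta$ be given by $\eta_1=1$, $\zeta'=0$, $\gamma=0$. There, the matrix $G$ of $L_\infty$ is multiplication by $k$ on $u_k$ for $k\le4$, and it is zero on $v$. On $u_5$ and $u_6$ it has eigenvalues $\mp i$, with eigenvectors $(1,\pm i)$.

Put $c=5/7$. For small $\theta>0$, the real boundary condition $M(u,v)=0$ consists of $v=0$ and
\begin{equation}\label{bc}
\begin{aligned}
u_1^+&=(1-c\theta^4)u_2^-+\tfrac12(\theta u_6^--\theta^2u_4^-),\qquad& u_4^+&=\theta^2(u_1^-+u_2^-),\\
u_2^+&=(1-c\theta^4)u_1^-+\tfrac12\theta^2(u_3^-+u_4^-),& u_5^+&=\theta u_2^-,\\
u_3^+&=\theta^2u_1^-+\theta u_5^-,& u_6^+&=\theta u_3^- .
\end{aligned}
\end{equation}
It implies $|u^+|\le(1+C\theta)|u^-|$. If moreover $u_k^-=K_ku_k^+$ for $k\ge3$, then $u$ is determined by $(u_1^-,u_2^-)$, and
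\begin{equation}\label{refl}
\binom{u_2^+}{u_1^+}=\big(1+\theta^4(\cH-c)\big)\binom{u_1^-}{u_2^-},\qquad
\cH=\frac{K_3}2\binom1{K_6}(1,K_5)+\frac{K_4}2\binom1{-1}(1,1).
\end{equation}
The amplified wave will travel alternately in blocks $1$ and $2$, while blocks $3$ and $4$ modulate its reflection. Blocks $5$ and $6$ allow $M$ to be real. The components $v$ ensure the Lopatinski condition away from $\pm\uzeta$.

\subsection{The Lopatinski condition}

\begin{lem}\label{robust}
If $\theta$ is small, then $M$ satisfies the uniform Lopatinski condition for every system with self-adjoint coefficients uniformly close to those of $L_\infty$.
\end{lem}

\begin{proof}
In this proof $G$ is the symbol of $L_\infty$. Let $\cZ$ be the set of $(\zeta,u)$, with $|\zeta|=|u|=1$ and $\gamma\ge0$, such that $w=(u,0)$ lies in a nonnegative $G(\zeta)$-invariant subspace $E$ on which the spectrum is contained in $\{\im\mu\le0\}$. This set is compact and independent of $\theta$. If the conclusion fails, a passage to the limit gives a point of $\cZ$ satisfying \eqref{bc}. We show that there is no such point.

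{\bf a)} Let $\zeta$ be close to $\uzeta$. Then $|u_k^-|\le|u_k^+|$ for $k\le4$. For $\gamma>0$ this holds because $\EE_-$ splits over the six subsystems. For $\gamma=0$, the vector $(u_k,0)$ is the orthogonal sum of two nonnegative vectors. One is the component of $w$ for the eigenvalues near $k$, which belongs to $E$. The other lies in the spectral subspace for the eigenvalues near $0$, on which the form is positive.

Furthermore, $w$ has no component for the eigenvalues near $i$. Thus, if \eqref{bc} holds, we have \eqref{refl} with $|K_3|,|K_4|\le1$ and with $K_5,K_6$ close to $i$.

Rescale $u$ so that $f=(u_1^-,u_2^-)$ is a unit vector. The inequalities $|u_k^-|\le|u_k^+|$ for $k=1,2$ give
\begin{equation}\label{balance}
|f_1|-|f_2|=O(\theta^4),\qquad\re\langle\cH f,f\rangle\ge c-O(\theta^4).
\end{equation}
On the other hand, when $K_5=K_6=i$ and $|f_1|=|f_2|$,
\[
|\langle\cH f,f\rangle|=\big|K_3\re(f_1\bar f_2)-K_4\im(f_1\bar f_2)\big|\le\frac1{\sqrt2}<c .
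\]
So \eqref{balance} is impossible for small $\theta$ and for $\zeta$ in a neighborhood of $\uzeta$ independent of $\theta$. The same argument applies near $-\uzeta$, where $K_5,K_6$ are close to $-i$.

{\bf b)} We claim that $|u^-|<|u^+|$ on $\cZ$ when $\zeta\ne\pm\uzeta$. This is clear if $\gamma>0$. Suppose that $\gamma=0$, $\zeta'\ne0$ and $[w,w]=0$. By the Cauchy--Schwarz inequality on $E$, $w$ is orthogonal to $E$. Hence $[(\xi+G)^{-1}w,w]$ vanishes identically in $\xi$. Eliminating $v$, we find that this function equals
\[
\sum_k\Big\langle\Big(\xi J+B_k-\frac{|\zeta'|^2}{4(\xi+\tau)}\Big)^{-1}Ju_k,Ju_k\Big\rangle
=-\frac{4(\xi+\tau)}{|\zeta'|^2}|u|^2+O\big((\xi+\tau)^2\big)
\]
near $\xi=-\tau$. This contradiction proves the claim.

By compactness, $|u^+|\ge(1+\eps_0)|u^-|$ on $\cZ$ outside the neighborhoods in a), with $\eps_0>0$ independent of $\theta$. This excludes \eqref{bc} for small $\theta$.
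\end{proof}

We fix such a $\theta$, and then $m$ so large that the lemma applies in a neighborhood of $L_m$.

\subsection{Broken rays}

A simple real eigenvalue $\mu$ of $G(z)$ determines a null bicharacteristic through $(z,x=0,\xi=-\mu)$, transversal to the boundary. We call it the ray of the corresponding eigenvector $e$ and parametrize it by $t$. It is incoming if $[e,e]>0$ and outgoing if $[e,e]<0$.

\begin{lem}\label{rays}
In the dimensions of Theorem \ref{main3}, there are $\rho>1$ and a nonempty open set $\cU$ of systems covered by Lemma \ref{robust} with the following property. For each $L\in\cU$ there is a time $t_*$, and for each $n$ there are boundary points $z_0,\dots,z_n$ with times $t_*<t_0<\dots<t_n<t_*+1$, such that:

i) $G(z_l)$ has a spectral decomposition $\CC^N=E_l\oplus F_l\oplus\CC r_l\oplus\CC r_l'$, where $F_l$ corresponds to $\{\im\mu>0\}$, $[r_l,r_l]=[r_l',r_l']=-1$, and $E_l\cap\ker M=\{0\}$. The space $E_l$ contains an eigenvector $e_l$ for a simple real eigenvalue, with $[e_l,e_l]=1$ and $|e_l|\le2$.

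ii) For $l<n$, the ray of $e_l$ first returns to the boundary at $z_{l+1}$, as the ray of $r_{l+1}$. For all $l$, the backward ray of $r_l'$ stays in $x>0$ until it has entered $t<t_*$. The characteristic root is simple along all these arcs.

iii) $|[U,e_l]|\ge\rho\,|[U,r_l]|$ for $U\in\ker M\cap(E_l\oplus\CC r_l)$.
\end{lem}

\begin{proof}
{\bf a)} \emph{Persistence of the crossings.} For $L$ near $L_m$, and near $(t,y,x)=0$ and $\uzeta$, the block of $G$ with eigenvalues close to $k\in\{1,2,3,4\}$ can be written, for $\gamma=0$,
\[
\mu_k+J\begin{pmatrix}a_k&\bar b_k\\b_k&a_k\end{pmatrix},\qquad\mu_k,a_k\in\RR,\quad b_k\in\KK ,
\]
in a basis in which the form is $J$. The bases and these functions depend continuously on $L$ in $C^1$. For $L_m$, the functions agree with $\mu_k=k\eta_1$ and \eqref{ab} up to $O(|\zeta'|^2)$.

Restrict $(a_k,b_k)_{k\le4}$ to $x=0$, $\eta_1=1$. This is a map from the $2d-1$ variables $(t,y,\zeta')$ to $\RR^{4(1+\beta)}$, and $2d-1\ge4(1+\beta)$. Add to \eqref{ab} small linear combinations of $\eta_1\sin t$, $\eta_1\sin y_j$ and $\zeta_j'$, so as to make the origin a regular zero of this map. Every system close to the resulting one has a point $z_*$, close to the base point, at which all $a_k$ and $b_k$ vanish. We take for $\cU$ a small open set of such systems, and for $t_*$ the time of $z_*$. The set $\cU$ can be chosen as close to $L_m$ as we wish.

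{\bf b)} \emph{The linear model.} The rays of block $k$ are the null bicharacteristics of
\[
a_k^2-|b_k|^2-(\xi+\mu_k)^2 .
\]
Center the coordinates at $(z_*,x=0,\xi=-\mu_k(z_*))$ and dilate them by $1/\eps$. As $\eps\to0$, the ray equations converge smoothly, on compact sets where the root is simple, to the equations obtained by replacing $a_k,b_k,\xi+\mu_k$ by their linear parts. The eigenvectors of a block depend only on the direction of $(a_k,b_k)$, so they converge too. A finite broken ray with transversal reflections persists for small $\eps$. It is therefore enough to find an infinite broken ray in the linear model which satisfies i)--iii), with a fixed gain greater than one.

{\bf c)} \emph{The model of $L_m$.} Here $a_1=\tau+t$, $a_2=\tau-t$ and $b_1=b_2=x$. Along a ray of block $k\in\{1,2\}$ leaving the boundary at time $t'$, $a_k$ and $\eta$ are constant, and
\[
x=|a_k|\sin\frac{t-t'}{|a_k|},\qquad\frac{dy_1}{dt}=k\frac{dx}{dt},\qquad\frac{dy_j}{dt}=0\quad(j>1).
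\]
The flight lasts $\pi|a_k|$. Put $P=t+\tau$ and $Q=t-\tau$. For $P,Q>0$ the return maps fix $(y,\eta)$ and are given by
\[
\phi_1(P,Q)=(P,Q+2\pi P),\qquad\phi_2(P,Q)=(P+2\pi Q,Q).
\]
Let $\lambda=\pi+\sqrt{\pi^2+1}$. Let $\ell_1$ and $\ell_2$ be the half lines spanned by $(P,Q)=(1,\lambda)$ and $(\lambda,1)$, with the other centered coordinates zero. Then $\phi_1\ell_2=\ell_1$ and $\phi_2\ell_1=\ell_2$.

At a point of $\ell_j$, let $r$ be the outgoing vector of block $j$. Let $e$ and $r'$ be the incoming and outgoing vectors of block $3-j$. The backward flight of $r'$ lasts $\pi\max(P,Q)>(P+Q)/2=t$. This is the last requirement on the rays in ii).

On $\ell_j$ we have $\tau/t=(-1)^js$, where
\[
s=\frac{\lambda-1}{\lambda+1}\in(c,1),
\]
since $\lambda>6$. Blocks $3$ and $4$ are thus elliptic there. Their eigenvectors for the lower half plane are $(1,K)$, with $K=-(\tau+i\sqrt{t^2-\tau^2})/t$. So \eqref{refl} applies with $K_3=K_4=K$ and $K_5=K_6=i$. A vector in $E\cap\ker M$ has $u_1^-=u_2^-=0$, and hence is zero. Moreover $\cH_{jj}=(-1)^{j+1}K$ has real part $s$. The gain in iii) is therefore
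\[
|1+\theta^4(\cH_{jj}-c)|\ge1+\theta^4(s-c)>1 .
\]

{\bf d)} \emph{Nearby models.} The linear map $\phi_2\phi_1$ has eigenvalues $\lambda^2$, $\lambda^{-2}$ and $1$. The dominant one is simple, with direction $\ell_2$. Hence there are arbitrarily narrow closed cones $\Gamma$ around $\ell_2$ such that $\phi_2\phi_1(\Gamma\setminus0)$ lies in the interior of $\Gamma$. Choose $\Gamma$ so narrow that the properties in c) hold on $\Gamma\setminus0$ and on its image by $\phi_1$, with a slightly smaller gain.

The return maps of a nearby linear model are homogeneous of degree one and, on unit vectors, uniformly close to these maps. They satisfy the same inclusion and the same open conditions. Any nonzero point of $\Gamma$ thus starts the required infinite broken ray.
\end{proof}

\subsection{Proof of Theorem \ref{main3}}

Let $L\in\cU$. The Lopatinski condition holds by Lemma \ref{robust}. Suppose that the problem is strongly well posed. Fix $n$, and take the points $z_l$ of Lemma \ref{rays}. We use the wave packets of Appendix A, which depend on a parameter $h\to0$.

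Let $\psi_0$ be a packet at $z_0$. Choose its support so small that it lies in $t>t_0-\delta>t_*$, and that both outgoing rays at $z_0$, followed backward, enter $t<t_0-\delta$ before meeting the boundary. Applying Lemma \ref{beam} ii) successively, we obtain packets $\psi_l$ at $z_l$ and test functions with traces
\begin{equation}\label{traces}
\psi_le_l+\alpha_l\psi_{l+1}r_{l+1}+o(1),\qquad|\alpha_l|\le e^{C(t_{l+1}-t_l)} .
\end{equation}

Let $w_h$ solve \eqref{bvp} with $f=0$ and $g=\psi_0Me_0$. It vanishes for $t<t_0-\delta$. By \eqref{max}, $w_h$ and its trace are bounded in $L^2(t<t_*+2)$, independently of $h$ and $n$. Along a subsequence the limits
\[
U_l=\lim_{h\to0}\int_{x=0}w_h\,\overline{\psi_l}\,dt\,dy
\]
exist, and $|U_l|\le C_1$ with $C_1$ independent of $n$. We have $MU_0=Me_0$, and $MU_l=0$ for $l\ge1$.

For a smooth compactly supported test function $\varphi$, Green's formula reads
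\[
\int_{x=0}[w_h,\varphi]=\int_{x>0}\langle w_h,L^*\varphi\rangle .
\]
With Lemma \ref{beam} i), it shows that $U_l$ is orthogonal to the spectral subspace of $G(z_l)$ for $\{\im\mu<0\}$. That subspace is in duality with $F_l$ and is orthogonal to the other spectral subspaces. Hence $U_l$ has no component in $F_l$.

Next use Lemma \ref{beam} iii) on the backward ray of $r_l'$, ended in the region where $w_h=0$. It gives $[U_l,r_l']=0$. Thus $U_l\in E_l\oplus\CC r_l$. At $z_0$ the same argument applies to $r_0$. Hence $U_0\in E_0$, and therefore $U_0=e_0$.

Finally, \eqref{traces} gives $[U_l,e_l]+\bar\alpha_l[U_{l+1},r_{l+1}]=0$. By Lemma \ref{rays} iii),
\[
|[U_{l+1},e_{l+1}]|\ge\rho\,e^{-C(t_{l+1}-t_l)}\,|[U_l,e_l]| .
\]
So $|[U_n,e_n]|\ge e^{-C}\rho^n$, which contradicts $|U_n|\le C_1$ for large $n$. \qed

\begin{rems}
{\bf a)} The set $\cU$ contains transversal systems. For $\KK=\RR$ and $d=5$, their total defect is at most four, by \eqref{count}. So the number three in Theorem \ref{main1} cannot be increased.

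{\bf b)} If complex boundary conditions are allowed, one can delete blocks $5$ and $6$ and substitute $K_5=K_6=i$ in \eqref{bc}. The proof is unchanged, and $N_-=4$. The last assertion of Theorem \ref{main2} is therefore optimal too.

{\bf c)} The dimension was used only to make the crossings persist. The problem $(L_m,M)$ itself is a counterexample for every $d\ge2$. So the exceptional set in Theorem \ref{main2} cannot be removed, in agreement with \cite{Me2}.

{\bf d)} Theorem \ref{main3} concerns strong $L^2$ well-posedness. We make no assertion about estimates with loss of derivatives.
\end{rems}

\appendix
\section{Appendix A. Boundary layers and Gaussian beams}

A \emph{packet} at $z=(p,\tau,\eta)$ is a family of scalar functions $\psi=h^{-d/4}\chi e^{i\phi_0/h}$ on the boundary, with $\|\psi\|\to1$ as $h\to0$. Here $\chi$ is smooth and supported near $p$, $\phi_0(p)$ is real, $d\phi_0(p)=(\tau,\eta)$, and $\im\phi_0\ge c|\cdot-p|^2$. All norms and remainders below are in $L^2$. The construction is the standard one of \cite{Ra}; see \cite{JJ} for symmetric systems.

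\begin{lem}\label{beam}
Let $\psi$ be a packet at $z$. In each of the following cases there are smooth functions $\varphi=\varphi_h$, supported in a fixed small neighborhood of the point or arc in question, with the stated properties.

i) If $e$ is in the spectral subspace of $G(z)$ for $\{\im\mu<0\}$, then $L^*\varphi\to0$ and $\varphi_{|x=0}=\psi e+o(1)$.

ii) Suppose that the ray of $e$, with $[e,e]=1$, first returns to the boundary after a time $T$, at $z'$, as the ray of $r$, with $[r,r]=-1$. Suppose that the root is simple along it. Then $L^*\varphi\to0$ and $\varphi_{|x=0}=\psi e+\alpha\psi'r+o(1)$. Here $\psi'$ is a packet at $z'$, and $|\alpha|\le e^{CT}$ with $C$ depending only on $L$.

iii) Suppose that an arc of the backward ray of an outgoing vector $e$ stays in $x>0$ after leaving $z$, with a simple root. Then $\varphi_{|x=0}=\psi e+o(1)$, and $L^*\varphi\to0$ outside a prescribed neighborhood of the other end of the arc.
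\end{lem}

\begin{proof}
The operator $L'=-L^*$ differs from $L$ by a term of order zero.

For i), put $G_0=G(t,y,d\phi_0)$, which is defined for complex $d\phi_0$. Let $e(t,y)$ be the spectral projection of $e$ for the eigenvalues of $G_0$ which continue those of $G(z)$ in the lower half plane. Take $\varphi=\psi\exp(-ixG_0/h)e(t,y)$, cut off near $(p,0)$. The terms of order $1/h$ cancel up to a factor $O(x)$. Hence $|L'\varphi|\le Ce^{-cx/h}|\psi|$ up to exponentially small terms, and $\|L'\varphi\|=O(h^{1/2})$.

For ii) and iii), write the simple root as $\tau+\lambda=0$, with a smooth eigenvector $R$. Both $\lambda$ and $R$ are analytic in $(\eta,\xi)$. Let $\delta$ be the distance to the projected ray. By \cite{Ra} there is a phase $\phi$ such that
\[
\D_t\phi+\lambda(t,y,x,\nabla_{y,x}\phi)=O(\delta^3),\qquad\im\phi\ge c\delta^2 .
\]
It is real on the ray, and its differential there is the frequency of the ray. Since the ray is transversal to the boundary, $\phi_{|x=0}$ may be prescribed to agree with $\phi_0$ to second order at $p$. Take, with a cutoff near the ray,
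\[
\varphi=h^{-d/4}e^{i\phi/h}(\varphi_0+h\varphi_1),\qquad\varphi_0=a(t)R(t,y,x,\nabla_{y,x}\phi).
\]
The condition $\langle L'\varphi_0,R\rangle=0$ on the ray is a linear differential equation for $a$. We solve it with $\varphi_0(p,0)=\chi(p)e$. On the ray, $L'\varphi_0$ is then in the range of the symbol, and we choose $\varphi_1$ to cancel it. The remaining amplitude is $O(\delta^3/h+\delta+h)$, so $\|L'\varphi\|=O(h^{1/2})$. The traces have the stated form. In iii) we also cut off near the end of the arc.

In ii), the energy identity with weight $e^{-2Ct}$, for $C$ large depending on $L$, gives $\int_{x=0}e^{-2Ct}[\varphi,\varphi]\ge-o(1)$. In the limit this is $1-e^{-2CT}|\alpha|^2\ge0$.
\end{proof}

\end{document}
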